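\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{{\uparrow}}

\title{Fatou norms, linear isomorphisms and order adherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Fremlin's problem on weakly Fatou norms has a negative answer even if the order may be changed together with the norm: there is a Dedekind complete Banach lattice, weakly Fatou with constant $1+\varepsilon$, which is not isomorphic as a Banach space to any Banach lattice with a Fatou norm. We also construct a separable Banach lattice which is not isomorphic to any weakly Fatou one. Finally, we prove that a countably generated solid set may need arbitrarily many order adherences to reach its order closure.
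\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Recall that a Banach lattice $X$ is \emph{weakly Fatou with constant $C$} if
\[
0\le x_\alpha\uparrow x\quad\Longrightarrow\quad \norm{x}\le C\sup_\alpha\norm{x_\alpha},
\]
and that it is \emph{Fatou} if one can take $C=1$. Dual Banach lattices, order continuous Banach lattices and $C(K)$-spaces are all Fatou. Recent work on these properties and their variants can be found in \cite{ARTT,ATT,Bil}. Any equivalent lattice norm on a Fatou lattice is weakly Fatou, and Fremlin \cite[Problem AB]{Fremlin} asked whether all weakly Fatou norms arise in this way. A counterexample was found by Elliott \cite{Elliott} but was not published. Building on his ideas, Avil\'es, Taylor and Tradacete recently gave a complete proof.

\begin{theorem}[\cite{Elliott}; \cite{ATT}, Section 3]\label{thm:ATT}
There is a separable weakly Fatou Banach lattice on which no equivalent lattice norm is Fatou.
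\end{theorem}

The obstruction in Theorem~\ref{thm:ATT} lies in the order. For a solid set $S$, the \emph{order adherence} $S^o$ consists of those $x$ for which $|x|$ is the supremum of an upward directed subset of $S_+$. The unit ball of a Fatou lattice is its own adherence, whereas in the example the iterated adherences of the ball are not uniformly bounded. A linear isomorphism need not respect suprema, so this says nothing about the underlying Banach space.

Deciding which order properties leave a trace in the linear structure is a classical theme of the subject; see \cite{BVL,LT}. For the Fatou property there is reason to expect that no trace is left. Separable AM-spaces need not be weakly Fatou, yet Benyamini \cite{Ben1} proved that each of them is isomorphic to a $C(K)$-space. We shall see in Proposition~\ref{prop:stable} that every separable Banach lattice becomes isomorphic to a Fatou lattice after adding one fixed $c_0$-sum of finite dimensional spaces. In particular, the space constructed in \cite{ATT} is itself isomorphic to a Fatou lattice. This leads to the isomorphic form of Fremlin's problem.

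\begin{question}\label{q:main}
Is every weakly Fatou Banach lattice isomorphic, as a Banach space, to a Fatou Banach lattice? Is every Banach lattice isomorphic to a weakly Fatou one?
\end{question}

We answer both parts in the negative. Thus Fatou lattices, weakly Fatou lattices and general Banach lattices give three different isomorphic classes of Banach spaces.

The main result is Theorem~\ref{thm:main}. For each $\varepsilon>0$ it provides a Banach lattice which is weakly Fatou with constant $1+\varepsilon$ and is not isomorphic to any Fatou lattice. The example can be taken to be a sublattice of a dual Banach lattice, complemented by a lattice homomorphism of norm at most $1+\varepsilon$. Hence no invariant that passes to complemented subspaces can detect it. The proof rests on an automatic continuity principle (Proposition~\ref{prop:control}): for the lattices $Y$ that concern us, the failure of order continuity of an \emph{arbitrary} operator $C(K)\to Y$ is controlled by a single measure on $K$. We place uncountably many copies of the tree of \cite{Elliott,ATT} in a separable compact space, so that every measure is blind to the defects of one of them.

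The closest earlier result that we know is Benyamini's AM-space which is not isomorphic to a $C(K)$-space \cite{Ben2}. From it we borrow the idea of playing an uncountable almost disjoint family against a countable total set of functionals. In our setting the competing lattice is arbitrary, and its local structure has to be recovered from the isomorphism.

The lattices of Theorem~\ref{thm:main} are not separable. In Section~\ref{sec:separable} we answer the second part of Question~\ref{q:main} with a lattice whose dual is separable (Theorem~\ref{thm:separable}). There the role of uncountability is taken over by Szankowski's lattice without the approximation property \cite{Sz}. We do not know whether the first part has a separable counterexample.

Our last result concerns the iteration of order adherence itself. In \cite[Theorem 2.6]{ATT} it is shown that a solid set with $\kappa$ generators may need $\kappa^+$ iterations to reach its order closure, and it is suggested that $\kappa^+$ is not optimal. In Section~\ref{sec:solid} we prove that there is no bound at all, already for $\kappa=\aleph_0$.

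\subsection{Notation and standard facts}
Scalars are real, operators are bounded and linear, and \emph{isomorphic} always means isomorphic as Banach spaces. Supports of continuous functions are closed. We write $G$ for the tree of finite sequences in $\N=\{1,2,\dots\}$, $|t|$ for the length of $t\in G$, and $t^\frown m$ for its children. For Banach lattices we follow \cite{LT,MN}. The following facts will be used.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:kak} If $x>0$ is an element of a Banach lattice $Y$, the ideal $Y_x$ that it generates can be identified with a space $C(L)$, with $x=\one$. On it, $\norm{\cdot}$ still denotes the norm of $Y$. If $Y$ is Fatou, $O\subseteq L$ is dense and open, and $f\in C(L)_+$, then
\begin{equation}\label{eq:fatou}
\norm{f}=\sup\{\norm{g}: 0\le g\le f,\ \supp g\subseteq O\},
\end{equation}
because these $g$ form a directed set with supremum $f$.

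\item\label{F:comp} For $\psi\in Y^*_+$ and an ideal $J$, the formula $\psi_J(y)=\sup\psi(J\cap[0,y])$, $y\ge0$, defines the \emph{component} of $\psi$ on $J$. It agrees with $\psi$ on $J$, vanishes on the disjoint complement $J^d$, and satisfies $0\le\psi_J\le\psi$. The components on finitely many disjoint ideals have sum at most $\psi$.

\item\label{F:maurey} Every operator from a $C(L)$-space into a space of cotype $2$ factors through a Hilbert space \cite[Chapter 11]{DJT}. So operators $C(L)\to C(K)^*$ are weakly compact and, by Pitt's theorem, operators $C(L)\to\ell_{3/2}$ are compact.

\item\label{F:krivine} (Krivine; \cite[Theorem 1.f.14]{LT}.) If $T$ is any operator between Banach lattices and $K_G$ is Grothendieck's constant, then
\[
\Bigl\|\Bigl(\sum_i|Ty_i|^2\Bigr)^{1/2}\Bigr\|\le K_G\norm{T}\,\Bigl\|\Bigl(\sum_i|y_i|^2\Bigr)^{1/2}\Bigr\|.
\]
\end{enumerate}

\section{The isomorphic form of Fremlin's problem on weakly Fatou norms}\label{sec:main}

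This section is devoted to our main theorem. A Banach lattice is \emph{monotonically complete} if each norm bounded increasing net in it has a supremum.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a Banach lattice $X$ which is weakly Fatou with constant $1+\varepsilon$ and is not isomorphic to any Fatou Banach lattice. Moreover, either one of the following can be arranged.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ has density character $\aleph_1$.
\item $X$ is a sublattice of the dual $Z$ of a Banach lattice, and some lattice homomorphism of norm at most $1+\varepsilon$ projects $Z$ onto $X$. In particular, $X$ is Dedekind complete, monotonically complete and complemented in its bidual.
\end{enumerate}
\end{theorem}

The space $X$ will be an $\ell_3$-sum of renormings of a single space $C(K)$. The proof has two stages. We first study all Fatou lattices which are isomorphic to such a sum, and prove the automatic continuity principle for them. We then construct $K$ and the norms.

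From here up to and including Proposition~\ref{prop:control}, we assume that
\[
X=\Bigl(\bigoplus_{n}X_n\Bigr)_{\ell_3},
\]
where each $X_n$ is isomorphic to a space $C(K_n)$, with no uniformity in $n$. We also fix a Banach lattice $Y$ and an isomorphism $U$ of $X$ onto $Y$.

The first lemma says that a functional on $Y$ cannot be spread over many small disjoint pieces.

\begin{lemma}\label{lem:split}
Let $x\in Y_+$, $\psi\in Y^*_+$ and $a>0$. There is $\eta>0$ such that $\sum_i\psi(h_i)\le a$ whenever $h_1,\dots,h_k\in[0,x]$ are pairwise disjoint and have norm at most $\eta$.
\end{lemma}

\begin{proof}
Let $P_N$ be the projection of $X$ onto its first $N$ summands, and put $S_N=UP_NU^{-1}$. We claim that
\[
\delta_N:=\sup\{\norm{(\id-S_N)^*\chi}:|\chi|\le\psi\}\longrightarrow0 .
\]
Otherwise there are $\delta>0$, functionals $\chi_j\in[-\psi,\psi]$, and unit vectors $b_j\in X$ living on pairwise disjoint finite sets of summands, with $\chi_j(Ub_j)\ge\delta$. The $b_j$ are equivalent to the basis of $\ell_3$. Hence $\chi\mapsto(\chi(Ub_j))_j$ is an operator from $Y^*$ to $\ell_{3/2}$, and the image of $[-\psi,\psi]$ is not relatively compact. Since $[-\psi,\psi]$ is the unit ball of a $C(L)$-space, this contradicts \ref{F:maurey}.

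Fix $N$ with $\delta_N\norm{x}\le a/2$. Write $S_N=BA$, where $A\colon Y\to C(M)$, $B\colon C(M)\to Y$ and $M=K_1\sqcup\dots\sqcup K_N$. Given $h_1,\dots,h_k$ as in the statement, let $\psi_i$ be the component of $\psi$ on the ideal generated by $h_i$. Then $\psi_i(h_i)=\psi(h_i)$, and for all signs $r_i$ we have $|\sum r_i\psi_i|\le\psi$ and $|\sum r_ih_i|\le x$. Averaging over signs gives
\[
\sum_i\psi_i\bigl((\id-S_N)h_i\bigr)
=\mathbb E\,\Bigl\langle\sum_i r_i\psi_i,\,(\id-S_N)\sum_i r_ih_i\Bigr\rangle\le \frac a2 .
\]
At each point of $M$ we have $\sum_i|Ah_i|\le\norm{A}\norm{x}$ and $|Ah_i|\le\eta\norm{A}$, hence $(\sum_i|Ah_i|^2)^{1/2}\le\norm{A}(\eta\norm{x})^{1/2}$. Write $B^*\psi_i=g_i\,d\mu$ for one positive measure $\mu$ on $M$. By Khintchine's inequality,
\[
\int\Bigl(\sum_i g_i^2\Bigr)^{1/2}d\mu\le\sqrt2\;\mathbb E\,\Bigl\|B^*\sum_i r_i\psi_i\Bigr\|\le\sqrt2\,\norm{B}\norm{\psi}.
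\]
The Cauchy--Schwarz inequality now yields
\[
\sum_i\psi_i(S_Nh_i)=\int\sum_i g_i\,Ah_i\,d\mu\le\sqrt2\,\norm{A}\norm{B}\norm{\psi}(\eta\norm{x})^{1/2},
\]
which is at most $a/2$ if $\eta$ is small.
\end{proof}

Together with the Fatou property, this produces many point evaluations on $Y$.

\begin{lemma}\label{lem:points}
Suppose that $Y$ is Fatou. Let $x>0$ in $Y$ and write $Y_x=C(L)$. There are a dense open set $O\subseteq L$ and a lattice homomorphism $y\mapsto\widehat y$ of $Y$ into the continuous functions on $O$ such that $\widehat f=f|_O$ for $f\in C(L)$, and $y\mapsto\widehat y(s)$ is bounded for every $s\in O$.
\end{lemma}

\begin{proof}
Consider the increasing sequence of closed sets
\[
L_j=\{s\in L:|f(s)|\le j\norm{f}\text{ for all }f\in C(L)\},
\]
and put $O=\bigcup_j\intr L_j$. Suppose that $O$ is not dense. Choose $0<f_0\le\one$ whose support misses $O$, and $a>0$ with $\norm{f_0}>2a$. Each $L_j\cap\supp f_0$ is nowhere dense. By \eqref{eq:fatou} there are $f_0\ge f_1\ge\dots\ge0$ with $\norm{f_j}>2a$ and $L_j\cap\supp f_j=\varnothing$ for $j\ge1$. Take positive norm one functionals norming the $f_j$, and let $\psi$ be a weak$^*$ cluster point of them. Then $\psi(f_j)\ge2a$ for all $j$. If $\mu$ is the Radon measure that represents $\psi$ on $C(L)$, the compact set $H=\bigcap_j\supp f_j$ satisfies $\mu(H)\ge2a$ and meets no $L_j$.

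Let $\eta$ be given by Lemma~\ref{lem:split}. For each $s\in H$ there is $f\in C(L)$ with $|f(s)|>1$ and $\norm{f}\le\eta$. So $H$ is covered by open sets $V_1,\dots,V_k$ such that every $h\in[0,\one]$ supported in one of them has norm at most $\eta$. By regularity there are disjoint compact sets $H_i\subseteq V_i$ with $\sum_i\mu(H_i)>a$. Choose disjoint $h_i\in[0,\one]$, supported in $V_i$ and equal to $1$ on $H_i$. Then $\sum_i\psi(h_i)>a$, a contradiction. Thus $O$ is dense.

For $y\in Y$, the truncations $(y\wedge kx)\vee(-kx)\in C(L)$ are bounded by $j\norm{y}$ on $L_j$. Hence they all agree on $L_j$ once $k>j\norm{y}$. Let $\widehat y$ be their limit on $O$. It is continuous, and $|\widehat y|\le j\norm{y}$ on $\intr L_j$. The map $y\mapsto\widehat y$ is positively homogeneous and commutes with taking positive and negative parts. It is additive on $Y_+$ because
\[
(y+z)\wedge kx\le y\wedge kx+z\wedge kx\le(y+z)\wedge2kx\qquad(y,z\ge0).
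\]
It is therefore a lattice homomorphism with the required properties.
\end{proof}

We can now prove the automatic continuity principle. Its last step uses the relation between order convergence and convergence on a comeagre set, for which see \cite{BT}.

\begin{proposition}\label{prop:control}
Suppose that $Y$ is Fatou and has a strictly positive functional. For every compact space $K$ and every operator $T\colon C(K)\to Y$ there is a finite positive Borel measure $\lambda$ on $K$ with the following property. If a bounded sequence $(f_m)$ in $C(K)$ converges at every point, and its limit is $\lambda$-almost everywhere equal to $f\in C(K)$, then
\[
\norm{Tf}\le\sup_m\norm{Tf_m}.
\]
\end{proposition}

\begin{proof}
Let $\varphi\in Y^*$ be strictly positive. By \ref{F:maurey}, the set of measures $T^*[-\varphi,\varphi]$ is relatively weakly compact. By the Bartle--Dunford--Schwartz theorem \cite[IV.9.2]{DS}, all of them are absolutely continuous with respect to one finite measure $\lambda$.

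Let $(f_m)$ and $f$ be as stated, and put $y_m=T(f_m-f)$. By dominated convergence, $(y_m)$ is weakly Cauchy and
\begin{equation}\label{eq:null}
\chi(y_m)\longrightarrow0\qquad\text{whenever }|\chi|\le\varphi .
\end{equation}
We may assume that $x:=|Tf|\ne0$. Apply Lemma~\ref{lem:points} to $x$. The sequence $(\widehat y_m)$ converges at every point of $O$. The set where its limit is not zero is covered by the relatively closed sets
\[
A_{k,r}=\{s\in O: r\,\widehat y_m(s)\ge1/k\text{ for all }m\ge k\},\qquad k\in\N,\ r=\pm1 .
\]
Suppose that some $A_{k,r}$ has an interior point, and take $0<v\le\frac1k\one$ in $C(L)$ supported in it. For $m\ge k$, the elements $v\wedge(ry_m)^+$ and $v\wedge(ry_m)^-$ of $C(L)$ agree on $O$ with $v$ and $0$, respectively. As $O$ is dense, $(ry_m)^+\ge v$ and $(ry_m)^-$ is disjoint from $v$. If $\chi$ is the component of $\varphi$ on $Y_v$, then $\chi(ry_m)\ge\varphi(v)>0$ for all $m\ge k$, contrary to \eqref{eq:null}. Hence $\widehat y_m\to0$ on a comeagre subset of $L$.

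On that set the functions $z_m=x\wedge|Tf_m|\in C(L)$ tend to $1$. Fix $0<c<1$. The closed sets $C_k=\{s\in L:z_m(s)\ge c\text{ for all }m\ge k\}$ increase to a comeagre set, so $O'=\bigcup_k\intr C_k$ is dense. If $0\le g\le\one$ and $\supp g\subseteq O'$, then $\supp g\subseteq C_k$ for some $k$, and hence $cg\le z_k\le|Tf_k|$. By \eqref{eq:fatou}, $c\norm{x}\le\sup_k\norm{Tf_k}$. Let $c\uparrow1$.
\end{proof}

We turn to the construction. Put $\theta=(1+\varepsilon)^{-1}$. Let $\Delta=\{0,1\}^{\N}$, fix $\Gamma\subseteq\Delta$ of cardinality $\aleph_1$, and set
\[
K_0=\Delta^{\N}\times\{0,1\}^\Gamma .
\]
This compact space has weight $\aleph_1$, and it is separable by the Hewitt--Marczewski--Pondiczery theorem. For part (a) of the theorem we take $K=K_0$. For part (b) we take for $K$ the Gleason cover of $K_0$ \cite{Gleason}, which is an extremally disconnected compact space with an irreducible map onto $K_0$. In either case a subset of $K$ is dense as soon as its image in $K_0$ is dense. In particular, $K$ is separable. The coordinates of $K_0$ give continuous maps
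\[
\omega_k\colon K\to\Delta\quad(k\in\N),\qquad \sigma_\gamma\colon K\to\{0,1\}\quad(\gamma\in\Gamma).
\]

Choose injections $c_\gamma\colon G\to\N$, for $\gamma\in\Gamma$, any two of whose ranges have finite intersection. Define clopen subsets of $K$ by
\[
E_{\gamma,\varnothing}=\{\sigma_\gamma=1\},\qquad
E_{\gamma,t^\frown m}=E_{\gamma,t}\cap\{\omega_{c_\gamma(t)}|m\ne\gamma|m\},
\]
where $z|m$ denotes the first $m$ digits of $z\in\Delta$. For fixed $\gamma$ this is a copy of the tree of cylinders in \cite[Section 3]{ATT}. As $m\to\infty$,
\begin{equation}\label{eq:children}
E_{\gamma,t^\frown m}\ \uparrow\ E_{\gamma,t}\setminus\{\omega_{c_\gamma(t)}=\gamma\}.
\end{equation}
Say that a pair $(\gamma,t)$ is \emph{active} at $s\in K$ if $s\in E_{\gamma,t^\frown m}$ for some $m$. Let $D$ be the set of points at which only finitely many pairs are active.

\begin{lemma}\label{lem:dense}
The set $D$ is dense in $K$. Each $E_{\gamma,\varnothing}$ contains a point at which no pair is active.
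\end{lemma}

\begin{proof}
It is enough to work in $K_0$. Prescribe finitely many coordinates, and set all the other $\sigma_\gamma$ equal to $0$. Then $\Gamma_0=\{\gamma:\sigma_\gamma=1\}$ is finite. If $\omega_k$ has not been prescribed and $k$ lies in the range of $c_\gamma$ for exactly one $\gamma\in\Gamma_0$, set $\omega_k=\gamma$. Choose the remaining coordinates arbitrarily. An active pair must satisfy $\gamma\in\Gamma_0$ and $\omega_{c_\gamma(t)}\ne\gamma$, and only finitely many pairs do. For the second assertion, let $\sigma_\gamma=1$, $\sigma_\delta=0$ for $\delta\ne\gamma$, and $\omega_k=\gamma$ for all $k$.
\end{proof}

For $n\in\N$, let $\mathcal M_n$ be the set of finitely supported positive measures $\mu$ on $D$ such that
\[
\mu(K)\le1\qquad\text{and}\qquad\mu(E_{\gamma,t})\le\theta^{|t|}\quad(\gamma\in\Gamma,\ |t|\le n).
\]
For $f\in\ell_\infty(D)$ put
\[
p_n(f)=\sup_{\mu\in\mathcal M_n}\int|f|\,d\mu .
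\]
This is a lattice norm with $\theta^n\norm{f}_\infty\le p_n(f)\le\norm{f}_\infty$. Its unit ball is weak$^*$ closed, so $Z_n=(\ell_\infty(D),p_n)$ is the dual of a lattice renorming of $\ell_1(D)$. By restriction to $D$ we regard
\[
X_n=(C(K),p_n)
\]
as a closed sublattice of $Z_n$. The Dirac measure at a point with no active pair belongs to $\mathcal M_n$. Therefore
\begin{equation}\label{eq:values}
p_n(\one_{E_{\gamma,\varnothing}})=1,\qquad\text{while}\qquad p_n(\one_{E_{\gamma,t}})\le\theta^n\quad\text{if }|t|=n .
\end{equation}

The next lemma takes the place of the weak Fatou estimate of \cite{ATT}. As there, one factor $\theta$ is lost by passing from a node to its parent. On the dual side this can be done by averaging.

\begin{lemma}\label{lem:envelope}
For $f\in\ell_\infty(D)_+$ and $s\in D$, let $f^*(s)=\inf_V\sup_{V\cap D}f$, where $V$ runs over the neighbourhoods of $s$. Then $p_n(f^*)\le\theta^{-1}p_n(f)$.
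\end{lemma}

\begin{proof}
Fix $\mu=\sum_i a_i\delta_{s_i}\in\mathcal M_n$, $\eta>0$ and $N\in\N$. For $j=1,\dots,N$ in turn, we choose points $s_{ij}\in D$. Let $\mathcal A_j$ be the finite set of pairs which are active at some point chosen before stage $j$. Since the sets $E_{\gamma,t}$ are clopen, we can pick $s_{ij}\in D$ with $f(s_{ij})>f^*(s_i)-\eta$ and
\[
s_{ij}\in E_{\gamma,t}\iff s_i\in E_{\gamma,t}\qquad\text{for all }(\gamma,t)\in\mathcal A_j .
\]
Put $\mu_j=\sum_ia_i\delta_{s_{ij}}$ and $\nu=\frac1N\sum_j\mu_j$. These measures have mass at most $1$.

Consider a set $E_{\gamma,t^\frown m}$ with $|t|<n$ which has positive $\nu$-measure, and let $j_0$ be the first $j$ for which $\mu_j$ charges it. For $j>j_0$ we have $(\gamma,t)\in\mathcal A_j$, so
\[
\mu_j(E_{\gamma,t^\frown m})\le\mu_j(E_{\gamma,t})=\mu(E_{\gamma,t})\le\theta^{|t|}.
\]
Consequently
\[
\nu(E_{\gamma,t^\frown m})\le\theta^{|t|}+\frac1N\le C_N\,\theta^{|t|+1},\qquad C_N:=\theta^{-1}+\frac{\theta^{-n}}N .
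\]
Thus $\nu/C_N\in\mathcal M_n$, and $\int f^*d\mu-\eta\le\int f\,d\nu\le C_N\,p_n(f)$. Let $N\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:component}
Each $X_n$ is weakly Fatou with constant $\theta^{-1}$. If $K$ is the Gleason cover of $K_0$, there is a lattice homomorphism of norm at most $\theta^{-1}$ which projects $Z_n$ onto $X_n$.
\end{proposition}

\begin{proof}
Let $0\le g_\alpha\uparrow g$ in $C(K)$, and let $f$ be the pointwise supremum of the $g_\alpha$ on $D$. The measures in $\mathcal M_n$ have finite support, so $p_n(f)=\sup_\alpha p_n(g_\alpha)$. For each $\eta>0$ the open set $\bigcup_\alpha\{g_\alpha>g-\eta\}$ is dense in $K$, and hence so is its intersection with $D$. It follows that $f^*\ge g$ on $D$. Lemma~\ref{lem:envelope} gives $p_n(g)\le\theta^{-1}\sup_\alpha p_n(g_\alpha)$.

Now let $K$ be extremally disconnected. Give $D$ the discrete topology and extend the inclusion $D\to K$ to a continuous surjection $b\colon\beta D\to K$. By Gleason's theorem \cite{Gleason}, $b$ has a continuous right inverse $r$. Identifying $\ell_\infty(D)$ with $C(\beta D)$, put $Pf=f\circ r$. This is a lattice homomorphism into $C(K)$ which fixes $C(K)$. For $s\in D$ the ultrafilter $r(s)$ converges to $s$ in $K$, so $|Pf|\le|f|^*$ on $D$. Apply Lemma~\ref{lem:envelope} again.
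\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ and $Z$ be the $\ell_3$-sums of the $X_n$ and of the $Z_n$. If $0\le x_\alpha\uparrow x$ in $X$, the same holds in each coordinate. By Proposition~\ref{prop:component} and directedness, each finite section of $x$ has norm at most $\theta^{-1}\sup_\alpha\norm{x_\alpha}$. So $X$ is weakly Fatou with constant $\theta^{-1}=1+\varepsilon$. If $K=K_0$, then (a) holds. If $K$ is the Gleason cover, the projections of Proposition~\ref{prop:component} combine to a projection $P$ as in (b). A bounded increasing net in $X$ has a supremum $z$ in the dual lattice $Z$, and $Pz$ is its supremum in $X$. Finally, a complemented subspace of a dual space is complemented in its bidual.

Suppose that $U$ is an isomorphism of $X$ onto a Fatou lattice $Y$. Since $K$ is separable, countably many functionals separate the points of $X$. Hence some sequence $(\chi_k)$ of norm one functionals separates the points of $Y$, and $\sum_k2^{-k}|\chi_k|$ is strictly positive.

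Fix $n$, and let $\lambda$ be the measure that Proposition~\ref{prop:control} assigns to the restriction $T\colon C(K)\to Y$ of $U$ to $X_n$. For each $k$, the closed sets $\{\omega_k=\gamma\}$, $\gamma\in\Gamma$, are pairwise disjoint. As $\Gamma$ is uncountable, there is $\gamma\in\Gamma$ with $\lambda\{\omega_k=\gamma\}=0$ for all $k$. By \eqref{eq:children} and Proposition~\ref{prop:control},
\[
\norm{T\one_{E_{\gamma,t}}}\le\sup_m\norm{T\one_{E_{\gamma,t^\frown m}}}\qquad(t\in G).
\]
Applying this $n$ times and using \eqref{eq:values}, we obtain
\[
\norm{U^{-1}}^{-1}\le\norm{T\one_{E_{\gamma,\varnothing}}}\le\sup_{|t|=n}\norm{T\one_{E_{\gamma,t}}}\le\norm{U}\,\theta^n .
\]
This is impossible for large $n$.
\end{proof}

\begin{remark}
A Banach lattice with a strictly positive functional has the countable sup property. Hence $X$ is not even isomorphic to a Banach lattice which has the Fatou property for sequences only.
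\end{remark}

\section{A separable Banach lattice with no weakly Fatou structure}\label{sec:separable}

We now answer the second part of Question~\ref{q:main}.

\begin{theorem}\label{thm:separable}
There is a Banach lattice with separable dual which is not isomorphic to any weakly Fatou Banach lattice.
\end{theorem}

We first show what such an example has to avoid. Let $\mathcal C$ be the $c_0$-sum of the spaces $\ell_1^m$, $m\in\N$, each repeated infinitely often.

\begin{proposition}\label{prop:stable}
If $X$ is a separable Banach lattice, then $X\oplus\mathcal C$ is isomorphic to a Fatou Banach lattice. If $X$ has a complemented subspace isomorphic to $\mathcal C$, then $X$ itself is isomorphic to a Fatou Banach lattice.
\end{proposition}

\begin{proof}
Choose $\varphi_k\in X^*_+$ with $\norm{x}=\sup_k\varphi_k(|x|)$. Let $j_k$ be the canonical lattice homomorphism of $X$ into the separable $L_1$-space determined by the seminorm $\varphi_k(|\cdot|)$. Using a dense sequence in $X$, choose conditional expectations $P_{k,n}$ onto finite dimensional sublattices of these spaces so that
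\[
\lim_n\,\max_{k\le n}\norm{P_{k,n}j_kx-j_kx}=0\qquad(x\in X).
\]
Let $F_n$ be the $\ell_\infty$-sum of the ranges of $P_{1,n},\dots,P_{n,n}$, and define contractions $R_n\colon X\to F_n$ by $R_nx=(P_{k,n}j_kx)_{k\le n}$. Then $\norm{R_nx}\to\norm{x}$ and $\norm{R_n|x|-|R_nx|}\to0$. It follows that
\[
Y=\Bigl\{(z_n)\in\Bigl(\bigoplus_nF_n\Bigr)_{\ell_\infty}:\norm{z_n-R_nx}\to0\text{ for some }x\in X\Bigr\}
\]
is a closed sublattice isomorphic to $X\oplus(\bigoplus_nF_n)_{c_0}$. It contains each $F_n$, so its suprema are computed coordinatewise and it is Fatou. The Fatou lattice $Y\oplus_\infty\mathcal C$ is isomorphic to $X\oplus\mathcal C$. The last assertion follows from $\mathcal C\cong\mathcal C\oplus\mathcal C$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:stable} applies to the space $(\bigoplus_nX_n)_{c_0}$ of \cite[Section 3]{ATT}. In this remark we use the notation of that paper. Let $n\ge2$ and $t_i=(i,1,\dots,1)\in\N^n$ for $i\le2^{n-1}$. Consider the points $\alpha\in I_n$ which equal $1$ at the proper initial segments of $t_i$ and equal $k$ elsewhere. Let $\delta_i\in X_n^*$ be the weak$^*$ limit of the evaluations at these points as $k\to\infty$. If $|t|\ge2$, then $\delta_i(s_t)\ne0$ for at most one $i$. Hence $2^{-n}\sum_i\delta_i(s_t)\le2^{-|t|}$ for all $t$, and $x\mapsto(2^{-n}\delta_i(x))_i$ is a contraction of $X_n$ into $\ell_1^{2^{n-1}}$. It sends the unit vectors $2^ns_{t_i}$ to the canonical basis. So $X_n$ contains a $1$-complemented copy of $\ell_1^{2^{n-1}}$, and the $c_0$-sum contains a complemented copy of $\mathcal C$.
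\end{remark}

Let us describe the space of Theorem~\ref{thm:separable}. Szankowski proved that for $1\le r<p<\infty$ the space $\ell_p(L_r)$ has a closed sublattice without the approximation property (\cite{Sz}; see \cite[Theorem 1.g.2]{LT}). Let $Q$ be such a sublattice of $\ell_3(L_2)$. It is separable, reflexive and $2$-convex with constant $1$. Being separable and order continuous, it has an increasing sequence $(Q_j)$ of finite dimensional sublattices with dense union. As in \cite{Lusky}, consider
\[
W=\{(w_j):w_j\in Q_j\text{ and }(w_j)\text{ converges in }Q\},\qquad qw=\lim_jw_j,
\]
with the supremum norm and the coordinatewise order. The lattice homomorphism $q$ maps the unit ball of $W$ onto that of $Q$, and its kernel is $W_0=(\bigoplus_jQ_j)_{c_0}$. The finite rank contractions $w\mapsto(w_1,\dots,w_l,w_l,w_l,\dots)$ converge strongly to the identity of $W$.

Put $R=\ell_{3/2}(Q)$, and let $X$ be the Banach lattice of all sequences $x=(w^k)_{k\in\N}$ in $W$ such that
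\[
\norm{w^k}/k\to0\qquad\text{and}\qquad\rho x:=(qw^k)_k\in R,
\]
with the norm
\[
\norm{x}=\max\Bigl\{\sup_k\frac{\norm{w^k}}{k},\ \norm{\rho x}\Bigr\}.
\]
The lattice homomorphism $\rho$ maps $X$ onto the separable reflexive space $R$. Its kernel is a $c_0$-sum of finite dimensional spaces, so $(\ker\rho)^*$ is separable and has the Schur property. In particular, $X^*$ is separable. The $2$-convexity of $Q$ gives
\begin{equation}\label{eq:convex}
\Bigl\|\Bigl(\sum_i|x_i|^2\Bigr)^{1/2}\Bigr\|\le\Bigl(\sum_i\norm{x_i}^2\Bigr)^{1/2}+\sum_i\norm{\rho x_i}\qquad(x_1,\dots,x_m\in X).
\end{equation}

For the rest of the section, suppose that $U$ is an isomorphism of $X$ onto a Banach lattice $Y$ which is weakly Fatou with constant $C$, and put $T=\rho U^{-1}\colon Y\to R$. We split $T$ according to the order of $Y$.

\begin{lemma}\label{lem:decomposition}
We can write $T=TP+T'+S$, where
\begin{enumerate}[label=\textup{(\roman*)}]
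\item $P$ is a projection of $Y$ onto a reflexive subspace;
\item $T'$ is in the strong operator closure of the finite rank operators of norm at most $\norm{T}$;
\item $S$ vanishes on an order dense ideal of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The separable dual $Y^*$ does not contain $c_0$, so it is order continuous. Write $Y^*=A\oplus N$, where $A$ is the band generated by the atoms and the band $N$ is atomless. Let $P_A$ and $P_N$ be the band projections.

We claim that $N$ is reflexive. If not, it contains a disjoint positive sequence $(\psi_j)$ equivalent to the basis of $\ell_1$ \cite[Theorem 2.4.15]{MN}. Represent $N$ as an order continuous function space over an atomless measure. Multiplying $\psi_j$ by Rademacher functions gives a weakly null sequence of elements with modulus $\psi_j$. Since $(\ker T)^*$ has the Schur property, one of them, say $\psi_j'$, has norm at most $2^{-j}$ on $\ker T$. So $\psi'_j$ is within $2^{-j}$ of the reflexive space $(\ker T)^\perp=T^*R^*$. This is impossible, because $(\psi_j')$ is again equivalent to the basis of $\ell_1$.

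Being reflexive, $N$ is weak$^*$ closed. Thus $N=I^\perp$, where $I$ is the ideal of $Y$ on which $N$ vanishes. Let $B=I^d$. By \ref{F:comp}, every functional on $B$ is the restriction of an element of $I^\perp=N$, so $B$ is reflexive. For $y\ge0$ the directed set $B\cap[0,y]$ therefore converges in norm to its supremum, and $B$ is a projection band. Let $P$ be its band projection.

As $R$ is reflexive, there are operators $T_A,T_N\colon Y\to R$ with adjoints $P_AT^*$ and $P_NT^*$. Put $T'=T_A(\id-P)$ and $S=T_N(\id-P)$. Then $S$ vanishes on the order dense ideal $I+B$. The projection $P_A$ is a strong limit of finite rank band projections. Hence $T'$ is in the weak operator closure of the convex set described in (ii), which equals its strong operator closure.
\end{proof}

The weak Fatou property enters only in the following lemma.

\begin{lemma}\label{lem:twoconvex}
There is a constant $M$ such that, for all $y_1,\dots,y_m\in Y$,
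\[
\Bigl\|\Bigl(\sum_i|Sy_i|^2\Bigr)^{1/2}\Bigr\|\le M\Bigl(\sum_i\norm{y_i}^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $J$ be a closed order dense ideal on which $S$ vanishes. Put $y=(\sum_i|y_i|^2)^{1/2}$ and $d=\operatorname{dist}(y,J)$. By \ref{F:krivine}, applied on the Banach lattice $Y/J$, the left-hand side is at most $K_G\norm{S}d$. We may assume that $d>0$.

Choose $h_1,h_2,\ldots\in J_+$ with $h_1+\dots+h_j\le y$ and $\norm{h_j}\ge d/(2C)$. This can be done inductively, since $y-h_1-\dots-h_{j-1}$ has norm at least $d$ and is the supremum of the elements of $J_+$ below it. Write $Y_y=C(L)$ and form the products $y_{ij}=y_ih_j$ in $C(L)$. Then
\[
\Bigl(\sum_i|y_{ij}|^2\Bigr)^{1/2}=h_j\qquad\text{and}\qquad\sum_{j\le l}|y_{ij}|\le|y_i|\quad(l\in\N).
\]
So $\sum_jy_{ij}$ is weakly unconditionally Cauchy. Since $R$ is reflexive, $\norm{Ty_{ij}}\to0$ as $j\to\infty$. By \ref{F:krivine} for $U$, and by \eqref{eq:convex},
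\[
\frac d{2C}\le\norm{h_j}\le K_G\norm{U}\Bigl[\norm{U^{-1}}\Bigl(\sum_i\norm{y_i}^2\Bigr)^{1/2}+\sum_i\norm{Ty_{ij}}\Bigr].
\]
Let $j\to\infty$.
\end{proof}

We also need a lemma of Figiel and Johnson, whose short proof we recall.

\begin{lemma}[\cite{FJ}]\label{lem:FJ}
Let $\Lambda>0$. Suppose that for every finite dimensional subspace $E$ of a Banach space there is a finite rank operator $F$ on the space with $\norm{F}\le\Lambda$ and $\norm{(\id-F)|_E}\le1/2$. Then the space has the bounded approximation property.
\end{lemma}

\begin{proof}
Given $E$, choose $F_1,F_2,\dots$ so that $F_{i}$ works for the span of $E$ and the ranges of $F_1,\dots,F_{i-1}$. The finite rank operator
\[
\id-(\id-F_n)\cdots(\id-F_1)=\sum_{i=1}^n(\id-F_n)\cdots(\id-F_{i+1})F_i
\]
has norm at most $2\Lambda$ and is within $2^{-n}$ of the identity on $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
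We show that the existence of $U$ forces $Q$ to have the approximation property. Let $\iota_k\colon W\to Y$ be the inclusion of $W$ as the $k$th coordinate of $X$, followed by $U$. Then
\begin{equation}\label{eq:iota}
\norm{\iota_k}\le\norm{U}\qquad\text{and}\qquad\norm{\iota_k|_{W_0}}\le\norm{U}/k .
\end{equation}
If $\pi_k\colon R\to Q$ is the $k$th coordinate map, Lemma~\ref{lem:decomposition} gives
\[
q=\pi_kT\iota_k=\alpha_k+\beta_k+\gamma_k,
\]
where $\alpha_k=\pi_kTP\iota_k$, $\beta_k=\pi_kT'\iota_k$ and $\gamma_k=\pi_kS\iota_k$.

First, $\norm{\gamma_k}\to0$. Indeed, suppose that $\norm{\gamma_ku_k}\ge\delta$ for unit vectors $u_k\in W$ and all $k$ in a set $\Phi$ of size $m$. For $k\in\Phi$, the $k$th coordinate of $(\sum_{l\in\Phi}|S\iota_lu_l|^2)^{1/2}$ dominates $|\gamma_ku_k|$. By Lemma~\ref{lem:twoconvex}, $\delta m^{2/3}\le M\norm{U}m^{1/2}$, which bounds $m$. Put $M'=\norm{T}\norm{U}$ and fix $k$ with
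\[
\norm{\gamma_k}+2M'/k\le1/4 .
\]

Next we pass from $W$ to $Q$. For $z\in Q_n$, let $e_nz=(0,\dots,0,z,z,\dots)\in W$, with the first $z$ in position $n$. Fix a free ultrafilter on $\N$. If $V$ is a weakly compact operator on $W$, with values in any Banach space, and $z\in\bigcup_mQ_m$, let $\widetilde Vz$ be the weak limit of $Ve_nz$ along the ultrafilter. This extends to an operator $\widetilde V$ on $Q$ with $\norm{\widetilde V}\le\norm{V}$. For $z\in Q_m$ and $n\ge m$, the vector $e_mz-e_nz$ lies in $W_0$ and has norm at most $\norm{z}$. Hence
\begin{equation}\label{eq:tilde}
\norm{\widetilde Vz}\le\norm{Ve_mz}+\norm{V|_{W_0}}\norm{z}\qquad(z\in Q_m).
\end{equation}
Since $\widetilde q=\id$, we have $\id=\widetilde\alpha_k+\widetilde\beta_k+\widetilde\gamma_k$ on $Q$.

Fix $m$. We have $\alpha_k=qV$, where $V\colon W\to W$ is the $k$th coordinate of $U^{-1}P\iota_k$ and is weakly compact. So $\widetilde\alpha_k=q\widetilde V$ factors through $W$. Inserting one of the finite rank contractions of $W$, we get a finite rank operator $F_0$ on $Q$ with
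\[
\norm{F_0}\le\norm{V}\qquad\text{and}\qquad\norm{(\widetilde\alpha_k-F_0)|_{Q_m}}\le1/24 .
\]
By Lemma~\ref{lem:decomposition}(ii) and \eqref{eq:iota}, there is a finite rank operator $\beta\colon W\to Q$ with
\[
\norm{\beta}\le M',\qquad\norm{(\beta_k-\beta)|_{W_0}}\le2M'/k,\qquad\norm{(\beta_k-\beta)e_m}\le1/24 .
\]
The operator $F=F_0+\widetilde\beta$ has finite rank, and its norm is at most $\norm{V}+M'$, which does not depend on $m$. By \eqref{eq:tilde},
\[
\norm{(\id-F)|_{Q_m}}\le\frac1{24}+\Bigl(\frac1{24}+\frac{2M'}k\Bigr)+\norm{\gamma_k}\le\frac13 .
\]
As $\bigcup_mQ_m$ is dense, Lemma~\ref{lem:FJ} applies to $Q$. This contradicts the choice of $Q$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:separable} leave one case of Question~\ref{q:main} open.

\begin{question}
Is every separable weakly Fatou Banach lattice isomorphic to a Fatou Banach lattice?
\end{question}

\section{Order adherences of countably generated solid sets}\label{sec:solid}

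For a solid set $S$, put $S^{o(0)}=S$ and $S^{o(\alpha+1)}=(S^{o(\alpha)})^o$, and take unions at limit ordinals.

\begin{theorem}\label{thm:solid}
For every ordinal $\xi$ there are a compact Hausdorff space $K$ and a set $S\subseteq C(K)$, which is the solid hull of countably many characteristic functions, such that $S^{o(\xi+1)}\ne S^{o(\xi)}$.
\end{theorem}

As in the proof of \cite[Theorem 2.6]{ATT}, $K$ will be the space of upward closed subsets of a partially ordered set. The new point is to use the same countable tree at every ordinal level, an idea suggested by Steel's tagged trees \cite{Steel}.

\begin{proof}
Put $\zeta=1+\xi$. Let $\mathbb P$ consist of the symbols $b(\alpha,t)$, for $\alpha\le\zeta$, and $c(\alpha,t,m)$, for $\alpha<\zeta$, where $t\in G$ and $m\in\N$. The relations of its partial order are exactly the following:
\begin{align*}
b(\alpha,t)&\le b(\alpha',t)&&\text{if }\alpha\le\alpha',\\
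c(\alpha,t,m)&\le c(\alpha,t,m')&&\text{if }m\le m',\\
c(\alpha,t,m)&\le b(\alpha',t)&&\text{if }\alpha<\alpha',\\
c(\alpha,t,m)&\le b(\alpha',t^\frown k)&&\text{if }\alpha\le\alpha'\text{ and }m\le k .
\end{align*}
Let $K\subseteq\{0,1\}^{\mathbb P}$ be the compact space of upward closed subsets of $\mathbb P$, and let $\pi_p\in C(K)$ be the coordinate functions. Then $p\le p'$ implies $\pi_p\le\pi_{p'}$. The upward closures $\up F$ of finite sets $F\subseteq\mathbb P$ are dense in $K$.

If a chain $H\subseteq\mathbb P$ has least upper bound $p$, then $\pi_p=\sup_{h\in H}\pi_h$ in $C(K)$. To see this, let $p\in x\in K$ and let $\Phi\subseteq\mathbb P$ be finite. No element of $\Phi\setminus x$ is an upper bound of $H$, so some $h\in H$ lies below none of them. The point $x\cup\up\{h\}$ contains $h$ and agrees with $x$ on $\Phi$. Hence $\bigcup_{h\in H}\{\pi_h=1\}$ is dense in $\{\pi_p=1\}$.

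For $1\le\beta\le\zeta+1$, let $S_\beta$ be the solid hull of $\{\pi_{b(\alpha,t)}:\alpha<\beta,\ t\in G\}$. The set $S=S_1$ is countably generated. We claim that
\begin{equation}\label{eq:step}
S_\beta^o=S_{\beta+1}\qquad(1\le\beta\le\zeta).
\end{equation}
By induction this gives $S^{o(\xi)}=S_\zeta$ and $S^{o(\xi+1)}=S_{\zeta+1}$. These sets differ, since all of $S_\zeta$ vanishes at the point $\{b(\zeta,\varnothing)\}$ of $K$.

If $\beta=\alpha+1$, then $b(\beta,t)$ is the least upper bound of the chain $\{c(\alpha,t,m):m\in\N\}$, and $c(\alpha,t,m)\le b(\alpha,t^\frown m)$. If $\beta$ is a limit ordinal, it is the least upper bound of $\{b(\alpha,t):\alpha<\beta\}$. In both cases $\pi_{b(\beta,t)}\in S_\beta^o$. This proves the inclusion $\supseteq$ in \eqref{eq:step}.

For the other inclusion, let $(g_i)$ be an increasing net of nonzero positive elements of $S_\beta$. We must find a node $u$ with $g_i\le\pi_{b(\beta,u)}$ for all $i$. The sets
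\[
A_i=\{t\in G:g_i\le\pi_{b(\alpha,t)}\text{ for some }\alpha<\beta\}
\]
are nonempty and decrease with $i$. If one of them is finite, they have a common element $u$, and we are done. Assume that all of them are infinite.

Suppose that $F$ is finite and $g_i(\up F)>0$. For each $t\in A_i$, some element of $F$ lies below $b(\alpha,t)$ for some $\alpha<\beta$. Only finitely many nodes occur in the symbols of $F$. Therefore:
\begin{enumerate}
\item[$(*)$] for all but finitely many $t\in A_i$, the set $F$ contains a symbol $c(\alpha,v,m)$ in which $\alpha<\beta$ and $v$ is the parent of $t$.
\end{enumerate}
Such an $F$ exists for each $i$, so the elements of $A_i$ have only finitely many different parents. By directedness, there is a node $u$ such that every $A_i$ contains infinitely many children of $u$. Now $(*)$ shows that whenever $g_i(\up F)>0$, the set $F$ contains some $c(\alpha,u,m)$ with $\alpha<\beta$, and hence $b(\beta,u)\in\up F$. Since $g_i\le\one$, the inequality $g_i\le\pi_{b(\beta,u)}$ holds on a dense subset of $K$, and thus everywhere.
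\end{proof}

\begin{thebibliography}{99}

\bibitem{ARTT} A.~Avil\'es, C.~Rosendal, M.~A.~Taylor and P.~Tradacete, \emph{A classification of order convergence via a transfinite Fatou hierarchy}, arXiv:2604.02588.

\bibitem{ATT} A.~Avil\'es, M.~A.~Taylor and P.~Tradacete, \emph{Order closure, order adherence and Fatou norms}, arXiv:2609.06689.

\bibitem{Ben1} Y.~Benyamini, \emph{Separable $G$ spaces are isomorphic to $C(K)$ spaces}, Israel J. Math. \textbf{14} (1973), 287--293.

\bibitem{Ben2} Y.~Benyamini, \emph{An $M$-space which is not isomorphic to a $C(K)$ space}, Israel J. Math. \textbf{28} (1977), 98--102.

\bibitem{Bil} E.~Bilokopytov, \emph{Variants of order semicontinuity in Banach lattices}, arXiv:2609.03070.

\bibitem{BT} E.~Bilokopytov and V.~G.~Troitsky, \emph{Order and uo-convergence in spaces of continuous functions}, Topology Appl. \textbf{308} (2022), 107999.

\bibitem{BVL} A.~V.~Bukhvalov, A.~I.~Veksler and G.~Ya.~Lozanovskii, \emph{Banach lattices -- some Banach aspects of their theory}, Russian Math. Surveys \textbf{34} (1979), no.~2, 159--212.

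\bibitem{DJT} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{DS} N.~Dunford and J.~T.~Schwartz, \emph{Linear operators, Part I}, Interscience, 1958.

\bibitem{Elliott} M.~Elliott, \emph{The weak Fatou property}, unpublished manuscript, cited after \cite{ATT,Bil}.

\bibitem{FJ} T.~Figiel and W.~B.~Johnson, \emph{The approximation property does not imply the bounded approximation property}, Proc. Amer. Math. Soc. \textbf{41} (1973), 197--200.

\bibitem{Fremlin} D.~H.~Fremlin, \emph{Problems}, \url{https://www1.essex.ac.uk/maths/people/fremlin/problems.pdf}.

\bibitem{Gleason} A.~M.~Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{Lusky} W.~Lusky, \emph{A note on Banach spaces containing $c_0$ or $C_\infty$}, J. Funct. Anal. \textbf{62} (1985), 1--7.

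\bibitem{MN} P.~Meyer-Nieberg, \emph{Banach lattices}, Springer, 1991.

\bibitem{Steel} J.~R.~Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic \textbf{15} (1978), 55--74.

\bibitem{Sz} A.~Szankowski, \emph{A Banach lattice without the approximation property}, Israel J. Math. \textbf{24} (1976), 329--337.

\end{thebibliography}

\end{document}
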